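# A short proof of Erdélyi's reverse Markov inequality for polynomials with restricted zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the nonzero complex polynomials $P$ of degree at most $n$ that vanish somewhere on $[-1,1]$ and have at least $n-k$ zeros in the closed upper half of the unit disk. Erdélyi showed that the infimum of $\|P'\|_{[-1,1]}/\|P\|_{[-1,1]}$ over this class has the order $(n/(k+1))^{1/2}$. We give a short, self-contained proof for all $0\le k\le n$, with the constants $1/18$ and $5$. The lower bound comes from two Fourier coefficients of the logarithmic derivative, and the upper bound from one beta integral.

## 1. Introduction and Notation

We write $\|f\|:=\max_{x\in[-1,1]}|f(x)|$ and
$$D^+:=\{z\in\mathbb C:\ |z|\le 1,\ \operatorname{Im}z\ge 0\}.$$
For integers $0\le k\le n$, the class $\mathcal F^c_{n,k}$ consists of the complex polynomials of degree at most $n$ with $n-k$ or more zeros in $D^+$. Zeros are always counted with multiplicity.

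Turán [T-39] showed that $\|P'\|\ge \frac16\sqrt n\,\|P\|$ when $P$ has degree $n$ and all its zeros lie in $[-1,1]$. Erőd [E-39] determined the best constant. Analogues for compact convex sets are due to Levenberg and Poletsky [LP-02] and Révész [R-06]. Komarov [K-19] kept the norm on $[-1,1]$, allowed the zeros to lie anywhere in $D^+$, and obtained Turán's inequality with the constant $0.0279\ldots$. Erdélyi [E-21] then allowed $k$ unrestricted zeros and proved that the correct order is $(n/(k+1))^{1/2}$. His theorem is the subject of this note.

Erdélyi's proof, which we describe following its arXiv version, is the only earlier one known to us. Its lower bound uses Komarov's theorem for $k=0$ and two estimates of measure for $k\ge1$. The first, by Govorov and Lapenko [GL-78], bounds the set where the logarithmic derivative of a polynomial with zeros in $D^+$ is small. It also underlies [K-19]. The second [BE-95, Section 7.2] bounds the set where the logarithmic derivative of an arbitrary polynomial is large. The upper bound uses a growth estimate and an extremal result for incomplete polynomials from [E-18]. That result depends in turn on the location of the zeros of Müntz–Chebyshev polynomials and on a Bernstein inequality for constrained polynomials [B-85], [BE-94].

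We need none of these results. For the lower bound it is enough to control the logarithmic derivative on a single interval, where a Fourier expansion treats the restricted and the unrestricted zeros together. For the upper bound we write down a polynomial explicitly.

Several ingredients are borrowed. From [E-21] we take the standard localization near a maximum point of $|P|$, the bound $\|P\|\le2\|P'\|$, and the substitution $t=x^2$ in an incomplete polynomial. The Joukowski map is classical, and so is (3.2), which is the generating function of the Chebyshev polynomials of the second kind. Expressing power sums of zeros as Fourier coefficients is familiar from proofs of the Erdős–Turán equidistribution theorem; see [S-19]. What we have not seen before in this problem is the combination of two power sums in Lemma 3.2 and the use of the polynomial (4.2).

## 2. New Results

Apart from the values of the constants, Theorem 2.1 is Erdélyi's [E-21, Theorem 2.1]. The new part is its proof. We assume $n\ge1$, since no polynomial is admissible when $n=0$.

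**Theorem 2.1.** *Let $n\ge1$ and $0\le k\le n$ be integers. Then*
$$\frac1{18}\left(\frac n{k+1}\right)^{1/2}\le\ \inf_P\frac{\|P'\|}{\|P\|}\ \le 5\left(\frac n{k+1}\right)^{1/2},$$
*where $P$ runs over the nonzero members of $\mathcal F^c_{n,k}$ that have a zero in $[-1,1]$.*

The two bounds follow from the next two theorems.

**Theorem 2.2.** *Let $m,k\ge0$ be integers. If a nonzero complex polynomial $P$, of any degree, has at least $m$ zeros in $D^+$ and at most $k$ zeros in the open lower half-plane, then*
$$\max\left\{\frac12,\ \frac{\|P'\|}{\|P\|}\right\}\ge\left(\frac m{300(k+1)}\right)^{1/2}.$$

**Theorem 2.3.** *For all integers $1\le r\le N-1$ there is a real polynomial $S$ of degree $2N$, divisible by $(1-x^2)^{N-r+1}$, such that*
$$\|S\|=S(0)=1\qquad\text{and}\qquad\|S'\|\le2\,(N/r)^{1/2}.$$

When $m>75(k+1)$, Theorem 2.2 bounds $\|P'\|/\|P\|$ itself, whether or not $P$ has a zero in $[-1,1]$. Additional zeros in the closed upper half-plane do not affect the bound. For polynomials with all zeros in the closed unit disk, Komarov [K-22, Corollary 2] deduced from [E-21] an inequality that also counts zeros by half-planes.

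## 3. Lemmas

In this section $p$ is a complex polynomial that does not vanish on $[-1,1]$, and $\zeta_1,\dots,\zeta_d$ are its zeros. The two roots of $w^2-2\zeta_jw+1=0$ have product $1$. Neither lies on the unit circle, because $\zeta_j\notin[-1,1]$. We may therefore write
$$\zeta_j=\frac12\left(w_j+\frac1{w_j}\right),\qquad 0<|w_j|<1. \tag{3.1}$$
Put $s_\nu:=\sum_{j=1}^d w_j^\nu$.

**Lemma 3.1.** *For every integer $\nu\ge1$ we have $|s_\nu|\le\frac12\|p'/p\|$.*

*Proof.* If $0<|w|<1$, $\zeta=\frac12(w+1/w)$, and $\theta$ is real, then
$$\frac{\sin\theta}{\zeta-\cos\theta}=\frac1i\left(\frac1{1-we^{i\theta}}-\frac1{1-we^{-i\theta}}\right)=2\sum_{\nu=1}^\infty w^\nu\sin\nu\theta, \tag{3.2}$$
and the series converges uniformly in $\theta$. Summing over the zeros of $p$ gives
$$-\frac{p'(\cos\theta)}{p(\cos\theta)}\,\sin\theta=2\sum_{\nu=1}^\infty s_\nu\sin\nu\theta .$$
By the orthogonality of the sines on $[0,\pi]$ and the Cauchy–Schwarz inequality,
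$$\pi|s_\nu|\le\|p'/p\|\int_0^\pi|\sin\theta\,\sin\nu\theta|\,d\theta\le\frac\pi2\,\|p'/p\|.\qquad\square$$

**Lemma 3.2.** *If $\|p'/p\|\le2$ and $p$ has at most $k$ zeros in the open lower half-plane, then*
$$\sum_{\operatorname{Im}\zeta_j\ge0}\frac1{(2|\zeta_j|+1)^2}\le3(k+1).$$

*Proof.* Write $w_j=u_j-iv_j$ with $u_j,v_j$ real. Then
$$\operatorname{Re}(w_j^2+2iw_j)=u_j^2-v_j^2+2v_j=|w_j|^2+2v_j(1-v_j). \tag{3.3}$$
By (3.1),
$$\operatorname{Im}\zeta_j=\tfrac12v_j\left(|w_j|^{-2}-1\right)\qquad\text{and}\qquad |w_j|^{-1}=|2\zeta_j-w_j|\le2|\zeta_j|+1.$$
So if $\operatorname{Im}\zeta_j\ge0$, then $0\le v_j<1$, and (3.3) is at least $|w_j|^2\ge(2|\zeta_j|+1)^{-2}$. For each of the at most $k$ other indices, (3.3) is at least $-3$, since $|w_j|<1$. Summing over $j$ and applying Lemma 3.1, we get
$$\sum_{\operatorname{Im}\zeta_j\ge0}\frac1{(2|\zeta_j|+1)^2}-3k\le\operatorname{Re}(s_2+2is_1)\le|s_2|+2|s_1|\le3.\qquad\square$$

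## 4. Proof of the Theorems

*Proof of Theorem 2.2.* Normalize $P$ so that $\|P\|=1$, and take $x_0\in[-1,1]$ with $|P(x_0)|=1$. Put
$$M:=\max\left\{\tfrac12,\|P'\|\right\},\qquad h:=\frac2{5M}<1.$$
Choose $a$ with $x_0\in[a-h,a+h]\subset[-1,1]$, and let $p(t):=P(a+ht)$. For $t\in[-1,1]$,
$$|p'(t)|\le hM=\frac25\qquad\text{and}\qquad|p(t)|\ge|P(x_0)|-2hM=\frac15 .$$
Thus $p$ does not vanish on $[-1,1]$, and $\|p'/p\|\le2$.

The zeros $z$ of $P$ correspond to the zeros $\zeta=(z-a)/h$ of $p$, and this correspondence preserves the sign of the imaginary part. If $z\in D^+$, then $|a|\le1-h$ gives
$$2|\zeta|+1\le\frac{2(2-h)}h+1<\frac4h=10M.$$
Lemma 3.2 now yields $m/(10M)^2\le3(k+1)$, as required. $\square$

*Proof of Theorem 2.3.* Let $\rho(u):=c\,u^{r-1}(1-u)^{N-r-1}$, with $c>0$ chosen so that $\int_0^1u\rho(u)\,du=1$. The function $(r-Nu)\rho(u)$ is the derivative of $c\,u^r(1-u)^{N-r}$, so its integral over $[0,1]$ vanishes. Hence
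$$\int_0^1\rho(u)\,du=\frac Nr. \tag{4.1}$$
Define
$$Q(t):=\int_t^1(u-t)\rho(u)\,du,\qquad S(x):=Q(x^2). \tag{4.2}$$
Then $Q'(t)=-\int_t^1\rho(u)\,du$, $Q''=\rho$, and $Q(1)=Q'(1)=0$. So $Q$ is a polynomial of degree $N$ divisible by $(1-t)^{N-r+1}$, and on $[0,1]$ it decreases from $1$ to $0$. This gives all the stated properties of $S$ except the bound on $S'$.

For $x\in[-1,1]$ and $t=x^2$, (4.1) gives
$$S'(x)^2=4t\left(\int_t^1\rho(u)\,du\right)^2\le4\left(\int_t^1u\rho(u)\,du\right)\left(\int_t^1\rho(u)\,du\right)\le\frac{4N}r.\qquad\square$$

*Proof of Theorem 2.1.* For the lower bound, let $0\not\equiv P\in\mathcal F^c_{n,k}$ have a zero in $[-1,1]$, and put $M:=\|P'\|/\|P\|$. Integrating $P'$ from that zero shows that $M\ge\frac12$. At most $k$ zeros of $P$ lie outside $D^+$, so Theorem 2.2 applies with $m=n-k$. Therefore
$$n=(n-k)+k\le300(k+1)M^2+4kM^2\le18^2(k+1)M^2 .$$

For the upper bound, suppose first that $k\ge n-3$. Then $P(x):=(1+x)^{\min\{n,3\}}$ is admissible and $\|P'\|/\|P\|\le\frac32$. This suffices, because $n/(k+1)\ge\frac12$.

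If $k\le n-4$, put $N:=\lfloor n/2\rfloor$ and $r:=\lfloor k/2\rfloor+1$, so that $1\le r\le N-1$. With $S$ as in Theorem 2.3, let
$$P(x):=(1+x)^{n-2N}S(x),\qquad n-2N\in\{0,1\}.$$
This polynomial has degree $n$ and at least
$$(n-2N)+2(N-r+1)=n-2\lfloor k/2\rfloor\ge n-k$$
zeros at $\pm1$, so it is admissible. Also $\|P\|\ge P(0)=1$. Since $2N\le n$ and $2r\ge k+1$,
$$\|P'\|\le\|S\|+2\|S'\|\le1+4\left(\frac Nr\right)^{1/2}\le5\left(\frac Nr\right)^{1/2}\le5\left(\frac n{k+1}\right)^{1/2}.\qquad\square$$

## References

[B-85] P. Borwein, *Markov's inequality for polynomials with real zeros*, Proc. Amer. Math. Soc. **93** (1985), 43–47.

[BE-94] P. Borwein and T. Erdélyi, *Sharp Markov–Bernstein type inequalities for classes of polynomials with restricted zeros*, Constr. Approx. **10** (1994), 411–425.

[BE-95] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, New York, 1995.

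[E-18] T. Erdélyi, *Reverse Markov- and Bernstein-type inequalities for incomplete polynomials*, arXiv:1809.07733.

[E-21] T. Erdélyi, *Turán-type reverse Markov inequalities for polynomials with restricted zeros*, Constr. Approx. **54** (2021), 35–48; arXiv:1909.10118.

[E-39] J. Erőd, *Bizonyos polinomok maximumának alsó korlátjáról*, Mat. Fiz. Lapok **46** (1939), 58–82; English translation, East J. Approx. **12** (2006), 477–501.

[GL-78] N. V. Govorov and Yu. P. Lapenko, *Lower bounds for the modulus of the logarithmic derivative of a polynomial*, Math. Notes **23** (1978), 288–292.

[K-19] M. A. Komarov, *Reverse Markov inequality on the unit interval for polynomials whose zeros lie in the upper unit half-disk*, Anal. Math. **45** (2019), 817–821.

[K-22] M. A. Komarov, *A Newman type bound for $L_p[-1,1]$-means of the logarithmic derivative of polynomials having all zeros on the unit circle*, arXiv:2209.06689.

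[LP-02] N. Levenberg and E. A. Poletsky, *Reverse Markov inequality*, Ann. Acad. Sci. Fenn. Math. **27** (2002), 173–182.

[R-06] Sz. Gy. Révész, *Turán type reverse Markov inequalities for compact convex sets*, J. Approx. Theory **141** (2006), 162–173.

[S-19] K. Soundararajan, *Equidistribution of zeros of polynomials*, Amer. Math. Monthly **126** (2019), 226–236.

[T-39] P. Turán, *Über die Ableitung von Polynomen*, Compositio Math. **7** (1939), 89–95.
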